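\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{ThG}{Theorem G}
\newtheorem*{ThKM}{Theorem KM}
\newtheorem*{ThL}{Theorem L}
\newtheorem*{ThLi}{Theorem Li}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\hL}{\widehat\Lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Groups defined by a basic commutator]{One-relator groups defined by basic commutators are residually torsion-free nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every one-relator group whose relator is a basic commutator is residually torsion-free nilpotent, which answers a question of Baumslag and Mikhailov. The same holds for the members of any Hall set and for all simple commutators, with repeated and inverse letters allowed. It continues to hold when the generators are replaced by words in disjoint alphabets, provided that none of these words is a proper power.
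\end{abstract}
\maketitle

\section{Introduction}

A group is residually $\mathcal P$, for a class $\mathcal P$ of groups, when its homomorphisms onto members of $\mathcal P$ separate its elements. Free groups are residually torsion-free nilpotent by a theorem of Magnus \cite{Ma}, and basic commutators provide coordinates on their nilpotent quotients. Baumslag and Mikhailov \cite{BM} asked whether this residual property survives when a single basic commutator is imposed as a relator. They noted that even the residual finiteness of the resulting groups was unknown. We show that the answer is always yes, and then extend it to many commutators which are not basic.

\subsection*{Some history}
Gruenberg \cite{Gr} showed that a finitely generated residually torsion-free nilpotent group is residually a finite $p$-group for every prime $p$. Labute \cite{La1} determined the lower central quotients of a large class of one-relator groups, including those considered in the question. These quotients are torsion-free, so the difficulty is to show that the lower central series has trivial intersection.

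The closest earlier work is \cite{BM}. It treats the Hydra groups $\langle a,t\mid[a,t,\dots,t]=1\rangle$ of Dison and Riley \cite{DR}, and the relators $[u,v,\dots,v]$ in which $u$ and $v$ are basic commutators on disjoint alphabets. Labute \cite{La2} later extended the theorem of \cite{BM} on cyclically pinched groups. Kahrobaei, Douglas and Bencs\'ath \cite{KDB} asked the weaker question whether one basic commutator always defines a residually solvable group. Linton \cite{Li} has characterized the residually rationally solvable one-relator groups, and has raised the corresponding problem for residual nilpotence. On the negative side, Wang and Zhang \cite{WZ} showed that a relator $[u,v]$, with $u$ and $v$ arbitrary words, can define a group which is not even residually finite.

\section{Our main results}

Throughout, $X$ is a finite set and $F$ is the free group on $X$. By a \emph{commutator} we mean a formal iterated commutator of letters from $X^{\pm1}$.

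\subsection{Basic commutators}
Our first theorem settles the questions of \cite{BM} and \cite{KDB}. The Hall commutators which appear in it are defined in Section 4.2. They include the basic commutators of every basic sequence, and also the bracketed Lyndon words.

\begin{theorem}
If $c$ is a basic commutator, or more generally a Hall commutator, then $\langle X\mid c=1\rangle$ is residually torsion-free nilpotent.
\end{theorem}

So these groups are residually finite $p$-groups for every prime $p$, and they are bi-orderable.

\subsection{Simple commutators}
A simple commutator $[a_1,\dots,a_n]$ with repeated letters is usually not a Hall commutator. We treat these by a different method, which applies to a larger class.

Call a commutator of weight $n$ \emph{indivisible} if its image in $\gamma_n(F)/\gamma_{n+1}(F)$ belongs to a basis of this free abelian group. Let $\ell$ be an occurrence of a letter in a commutator $c$. Then $c$ is built from $\ell$ by bracketing successively, on the left or on the right, with certain subterms. We call these subterms the \emph{companions} of $\ell$. For $t\in X^{\pm1}$, let $\nu_t(\ell)$ be the number of companions of $\ell$ which are the letter $t$. An occurrence $\ell_0$ of $y^{\pm1}$, where $y\in X$, is \emph{dominant} if there is a letter $t\ne y^{\pm1}$ such that
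$$\nu_t(\ell)<\nu_t(\ell_0)\quad\text{and}\quad\nu_{t^{-1}}(\ell)\le\nu_{t^{-1}}(\ell_0)$$
for every other occurrence $\ell$ of $y^{\pm1}$.

\begin{theorem}
If $c$ is an indivisible commutator with a dominant occurrence, then $\langle X\mid c=1\rangle$ is residually torsion-free nilpotent. In particular,
$$\langle X\mid[a_1,a_2,\dots,a_n]=1\rangle$$
is residually torsion-free nilpotent for all $a_1,\dots,a_n\in X^{\pm1}$.
\end{theorem}

The theorem also covers every indivisible commutator in which some generator occurs just once.

\subsection{Replacing the generators by words}
A subgroup $U$ of a group $A$ is \emph{$p$-separable} if every element outside $U$ stays outside the image of $U$ in some finite $p$-quotient of $A$.

\begin{theorem}
Let $c(x_1,\dots,x_q)$ be a commutator of weight at least two to which Theorem 1 or Theorem 2 applies. Let $u_i$ be an element of infinite order in a group $A_i$, for $i=1,\dots,q$, and put
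$$G=\langle A_1*\dots*A_q\mid c(u_1,\dots,u_q)=1\rangle.$$
\begin{enumerate}
\item If each $A_i$ is residually a finite $p$-group and $\langle u_i\rangle$ is $p$-separable in $A_i$, then $G$ is residually a finite $p$-group.
\item If each $A_i$ is free of finite rank and no $u_i$ is a proper power, then $G$ is residually torsion-free nilpotent.
\end{enumerate}
\end{theorem}

The special case $c=[x_1,x_2,\dots,x_2]$ contains Theorems 2, 3 and 5 of \cite{BM}. There, residual torsion-free nilpotence is obtained only under further hypotheses on $u_1$ and $u_2$.

\subsection{The limits of these results}
Theorem 1 fails for two basic commutators \cite[Theorem 7]{BM}, and the hypothesis on proper powers cannot be omitted from Theorem 3. We have not decided whether \emph{every} commutator defines a residually torsion-free nilpotent group. We return to these points in Section 9.

\section{The arrangement of this paper}
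Section 4 fixes notation and states the results that we quote. In Section 5 we show that, for one-relator groups, it is enough to work with finite $p$-quotients. Sections 6, 7 and 8 prove Theorems 1, 2 and 3. Sections 6 and 7 are independent of each other. Section 9 contains examples.

\section{Notation, definitions and some theorems of Gruenberg, Kim and McCarron, Labute and Linton}

\subsection{Notation}
We write $[u,v]=u^{-1}v^{-1}uv$, and longer brackets are left-normed. The terms of the lower central series are $\gamma_k(G)$. We abbreviate ``residually a finite $p$-group'' to ``residually $p$''. The weight of a commutator is its number of letters. A commutator becomes trivial when any one of its letters is set equal to $1$.

The Magnus expansion sends $x\in X$ to $1+\xi_x$ in the ring $\Z\langle\langle\xi\rangle\rangle$ of non-commutative power series. It sends $r\in\gamma_n(F)$ to $1+f+(\text{higher terms})$, where $f$ is a homogeneous Lie polynomial of degree $n$, the \emph{form} of $r$. This identifies $\gamma_n(F)/\gamma_{n+1}(F)$ with the group of such Lie polynomials, which is a direct summand of the group of all homogeneous polynomials of degree $n$ (see \cite{MKS,Re}). So a commutator is indivisible exactly when the coefficients of its form have greatest common divisor $1$. The form of $[u,v]$ is the Lie bracket of the forms of $u$ and $v$. Hence the subterms of an indivisible commutator are indivisible.

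\subsection{Hall commutators}
A commutator in the letters of $X$, without inverses, is a \emph{Hall commutator} if its set of subterms has a total order such that, for every subterm $[u,v]$,
\begin{enumerate}
\item[(H1)] $u>v$ and $[u,v]>v$;
\item[(H2)] if $u=[u',u'']$, then $u''\le v$.
\end{enumerate}
Basic commutators satisfy these conditions, with an order in which heavier terms are larger. So do the members of any Hall set in the sense of \cite[Chapter 4]{Re}, where the order is written in the opposite direction.

\subsection{The theorems of Gruenberg and of Kim and McCarron}
The first statement is from \cite{Gr}, and the second is \cite[Theorem 4.2]{KM}.

\begin{ThG}
Finitely generated torsion-free nilpotent groups are residually $p$ for all $p$. A free product of residually $p$ groups is residually $p$. A group with a residually $p$ normal subgroup of $p$-power index is residually $p$.
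\end{ThG}

\begin{ThKM}
Let $A$ and $B$ be residually $p$, and let $a\in A$ and $b\in B$ generate infinite $p$-separable subgroups. Then $A*_{a=b}B$ is residually $p$.
\end{ThKM}

\subsection{The theorems of Labute and Linton}
The next two results are needed only for Theorem 2. The first is from \cite{La1}, and the second is a special case of \cite[Theorem 3.2]{Li}.

\begin{ThL}
Suppose that the image of $r\in\gamma_n(F)$ in $\gamma_n(F)/\gamma_{n+1}(F)$ belongs to a basis, and let $G=\langle X\mid r=1\rangle$. Then every $\gamma_k(G)/\gamma_{k+1}(G)$ is torsion-free.
\end{ThL}

\begin{ThLi}
Let $F=A*B$, and let $w$ be a cyclically reduced word of length at least two in this free product which is not a proper power. If a homomorphism from $\langle X\mid w=1\rangle$ to a locally indicable group kills no proper non-empty subword of $w$, then its kernel is free.
\end{ThLi}

\section{From finite $p$-groups to torsion-free nilpotent groups}

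In \cite{BM} the passage from finite $p$-quotients to torsion-free nilpotent quotients is made by Theorem L, which requires a hypothesis on the relator. The following variant requires none.

\begin{proposition}\label{tfn}
If $G=\langle X\mid r=1\rangle$ is residually $p$ for infinitely many primes $p$, then $G$ is residually torsion-free nilpotent.
\end{proposition}

Order the monomials in the $\xi_x$ first by degree and then lexicographically. Over any commutative ring $R$, the earliest monomial of a non-zero homogeneous Lie polynomial is a Lyndon word \cite[Theorem 5.1]{Re}. Two distinct occurrences of a Lyndon word in a monomial never overlap. We need a simple case of the diamond lemma \cite{Be}.

\begin{lemma}\label{basis}
Let $s=w+s'\in R\langle\langle\xi\rangle\rangle$, where $w$ is a Lyndon word and all monomials of $s'$ are later than $w$. The quotient of $R\langle\langle\xi\rangle\rangle$ by $s$ and by all terms of degree at least $k$ is a free $R$-module. A basis consists of the monomials of degree less than $k$ which do not contain $w$.
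\end{lemma}

\begin{proof}
Discard all terms of degree at least $k$. The ideal generated by $s$ is spanned by the elements $usv$, where $u,v$ are monomials, and the earliest monomial of $usv$ is $uwv$. Two of these elements with the same earliest monomial come from disjoint occurrences of $w$. Their difference has the shape
$$usvwu'-uwvsu'=us'vsu'-usvs'u',$$
and so is a combination of spanning elements with later earliest monomials. By downward induction, the ideal is spanned by one element $usv$ for each monomial containing $w$. These elements, together with the monomials not containing $w$, are obtained from the monomial basis by a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tfn}]
By Magnus' theorem we may assume that $r\in\gamma_n(F)\setminus\gamma_{n+1}(F)$ for some $n$. Let $m$ be the coefficient of the earliest monomial in the form of $r$. Put $R=\Z[1/m]$, and let $I$ be the augmentation ideal of $RG$. Lemma \ref{basis}, with $s=(r-1)/m$, shows that $RG/I^k$ is a free $R$-module. It therefore embeds in a $\mathbb Q$-algebra, and taking logarithms shows that the nilpotent group $1+I/I^k$ is torsion-free.

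Choose $p\nmid m$ such that $G$ is residually $p$. Any $g\neq1$ survives in a finite $p$-quotient $P$ of $G$. The augmentation ideal of $\Fp P$ is nilpotent, so $RG\to\Fp P$ factors through some $RG/I^k$. Hence $g$ survives in $1+I/I^k$.
\end{proof}

We record a second consequence of Lemma \ref{basis}, essentially due to Labute, for use in Section 7.

\begin{lemma}\label{domain}
Let $c$ be an indivisible commutator with form $f$, and let $G=\langle X\mid c=1\rangle$. The graded ring of $\Fp G$, filtered by the powers of the augmentation ideal, is $\Fp\langle\xi\rangle/(f)$. It has no zero divisors.
\end{lemma}

\begin{proof}
There is a natural surjection from $\Fp\langle\xi\rangle/(f)$ onto the graded ring. Apply Lemma \ref{basis} over $\Fp$ to scalar multiples of $f$ and of $c-1$. It shows that the two rings have the same dimension in each degree. Finally, $\Fp\langle\xi\rangle/(f)$ is the enveloping algebra of a Lie algebra, so it has no zero divisors by the Poincar\'e--Birkhoff--Witt theorem.
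\end{proof}

\section{The proof of Theorem 1}

We apply Magnus' method for one-relator groups, using the generators $[y,x,\dots,x]$ of Lazard elimination in place of the usual conjugates. The point is that both associated subgroups of the resulting HNN extension are retracts of the base group.

\subsection{HNN extensions along retracts}

\begin{lemma}\label{retract}
A retract $A$ of a residually $p$ group $H$ is $p$-separable.
\end{lemma}

\begin{proof}
Let $\rho$ be the retraction and let $h\notin A$. Choose a normal subgroup $L$ of $p$-power index with $h^{-1}\rho(h)\notin L$. If $h=al$ with $a\in A$ and $l\in L\cap\rho^{-1}(L)$, then $h^{-1}\rho(h)=l^{-1}\rho(l)\in L$, a contradiction.
\end{proof}

The next lemma is close to the known criteria for HNN extensions to be residually $p$ \cite{Ch,Mo,AF}, and to the theorem of Boler and Evans on amalgams along retracts \cite{BE}. We give a direct proof.

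\begin{lemma}\label{hnn}
Let $H$ be residually $p$, and let $\rho$ be a retraction of $H$ onto a finitely generated subgroup $A$. Let $\varphi:A\to H$ be a homomorphism such that $\theta=\rho\varphi$ is an automorphism of $A$ which acts unipotently on $A/A^p[A,A]$. Then
$$G=\langle H,x\mid x^{-1}ax=\varphi(a)\ \ (a\in A)\rangle$$
is residually $p$.
\end{lemma}

\begin{proof}
The map $\varphi$ is injective, so $G$ is an HNN extension. The map $\varphi\theta^{-1}\rho$ retracts $H$ onto $B=\varphi(A)$. By Lemma \ref{retract}, both $A$ and $B$ are $p$-separable.

Let $g=h_0x^{e_1}h_1\cdots x^{e_k}h_k\ne1$ be in reduced form. Choose a normal subgroup $L$ of $p$-power index in $H$ such that each $h_i\notin A$ lies outside $AL$, and each $h_i\notin B$ lies outside $BL$. If $k=0$, require also that $h_0\notin L$. Since $A$ is finitely generated, it has a characteristic subgroup $C$ of $p$-power index contained in $L\cap\varphi^{-1}(L)$. Put $L_0=L\cap\rho^{-1}(C)$. Then
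$$A\cap L_0=C,\qquad \varphi^{-1}(L_0)=\varphi^{-1}(L)\cap\theta^{-1}(C)=C.$$
So $\varphi$ induces an embedding of $\bar A=A/C$ in the finite $p$-group $\bar H=H/L_0$. Let $\bar G$ be the corresponding HNN extension of $\bar H$. By Britton's lemma, $g$ survives in $\bar G$. It remains to show that $\bar G$ is residually $p$.

The automorphism $\bar\theta$ of $\bar A$ is unipotent on the Frattini quotient, so it has $p$-power order. Thus $P=\bar A\rtimes\langle\bar\theta\rangle$ is a finite $p$-group. Since $\rho(L_0)\subseteq C$, there is a homomorphism $\bar G\to P$ which is induced by $\rho$ on $\bar H$ and sends $x$ to $\bar\theta$. Its kernel meets every conjugate of $\bar A$ trivially, so it acts on the Bass--Serre tree with trivial edge stabilizers. The kernel is therefore a free product of a free group and finite $p$-groups. By Theorem G, $\bar G$ is residually $p$.
\end{proof}

\subsection{Eliminating a generator}
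Fix $x\in X$ and put $Y=X\setminus\{x\}$. For $y\in Y$, the symbols $y_k$ will stand for the commutators
$$y_0=y,\qquad y_{k+1}=[y_k,x].$$

\begin{proposition}\label{elim}
Choose integers $m(y)\ge0$, and let $Z=\{y_k: y\in Y,\ 0\le k\le m(y)\}$. Let $r$ be a word in the symbols of $Z$ which becomes freely trivial when all the symbols $y_{m(y)}$ are set equal to $1$. If $H=\langle Z\mid r=1\rangle$ is residually $p$, then so is the group $G=\langle X\mid r=1\rangle$ obtained by writing out each $y_k$.
\end{proposition}

\begin{proof}
Let $A$ be the subgroup of $H$ generated by the $y_k$ with $k<m(y)$. By hypothesis, killing all the $y_{m(y)}$ maps $H$ onto the free group on the remaining symbols. So $A$ is free on these symbols, and the map is a retraction $\rho:H\to A$. Define $\varphi:A\to H$ by $\varphi(y_k)=y_ky_{k+1}$. Then
$$\rho\varphi(y_k)=y_ky_{k+1}\quad(k<m(y)-1),\qquad \rho\varphi(y_{m(y)-1})=y_{m(y)-1}.$$
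This is a product of Nielsen automorphisms of $A$, and it is unitriangular on the abelianization. By Lemma \ref{hnn}, the group
$$\langle Z,x\mid r=1,\ x^{-1}y_kx=y_ky_{k+1}\ \ (y\in Y,\ k<m(y))\rangle$$
is residually $p$. The added relations say that $y_{k+1}=[y_k,x]$, so this group is $G$.
\end{proof}

The following is Lazard's elimination argument (see \cite[Chapter 4]{Re}).

\begin{lemma}\label{lazard}
Let $c$ be a Hall commutator of weight at least two. For a suitable $x\in X$, it is obtained by writing out a Hall commutator $c'$ of smaller weight in the symbols $y_k$.
\end{lemma}

\begin{proof}
Let $x$ be the least subterm of $c$. By (H1), $x$ is a letter and is never the left entry of a bracket. If $[u,x]$ is a subterm, then by (H2) either $u\in Y$ or $u=[u',x]$. Hence $[u,x]$ is some $y_k$. It follows by induction that every subterm other than $x$ is a commutator in the $y_k$. Let $c'$ be this expression for $c$. Its weight is smaller because $x$ occurs in $c$.

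When written out, a symbol $y_k$ becomes a letter or a bracket with right entry $x$, whereas a bracket in the symbols becomes a bracket whose right entry is not $x$. So distinct subterms of $c'$ become distinct subterms of $c$. They inherit a total order satisfying (H1) and (H2).
\end{proof}

\subsection{The induction}
Fix a prime $p$. We show that $\langle X\mid c=1\rangle$ is residually $p$ by induction on the weight of the Hall commutator $c$, for all finite alphabets at once. In weight one the group is free. Otherwise take $x$ and $c'$ from Lemma \ref{lazard}. Let $m(y)$ be the largest $k$ such that $y_k$ occurs in $c'$, or $0$ if there is none. Some $y_{m(y)}$ occurs in the commutator $c'$, so killing these symbols kills $c'$. The group $\langle Z\mid c'=1\rangle$ is residually $p$ by induction, and Proposition \ref{elim} completes the inductive step.

Since $p$ was arbitrary, Theorem 1 follows from Proposition \ref{tfn}. \qed

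\section{The proof of Theorem 2}

Let $c$ be indivisible of weight $n$, with a dominant occurrence $\ell_0$, and let $y$ and $t$ be as in the definition. We may assume that $n\ge2$. Put
$$G=\langle X\mid c=1\rangle,\qquad K=\bigcap_k\gamma_k(G),\qquad\Gamma=G/K.$$
By Theorem L, $\Gamma$ is residually torsion-free nilpotent. In particular it is residually $p$ for all $p$, bi-orderable and locally indicable. We shall prove that $K=1$ by showing that $K$ is free and that $H_1(K,\Fp)=0$. A homological strategy of this kind was used by Jaikin-Zapirain \cite{JZ} for free $\mathbb Q$-groups.

\subsection{The completed group algebra}
Fix a prime $p$. Let $\Lambda=\Fp\Gamma$, let $I$ be its augmentation ideal, and let $\hL=\varprojlim\Lambda/I^k$. This is a compact ring, and it contains $\Lambda$ because $\Gamma$ is residually $p$. The \emph{order} of a non-zero element is the degree of its leading term in $\gr\Lambda$.

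The group $K$ acts trivially modulo every power of the augmentation ideal of $\Fp G$, so $\gr\Lambda$ is the ring described in Lemma \ref{domain}. Hence $\hL$ has no zero divisors, and orders add under multiplication. A proper subterm $s$ of $c$ is indivisible and has weight $k<n$, so $s-1$ has order exactly $k$.

\begin{lemma}\label{cyclic}
Let $g\in\Gamma$ be conjugate to $s^{\pm1}$, where $s$ is a proper subterm of $c$. If $\mu\in\hL$ and $\mu(g-1)\in\Lambda$, then $\mu\in\Lambda$.
\end{lemma}

\begin{proof}
We first show that $\langle s\rangle$, and hence $\langle g\rangle$, is $p$-separable in $\Gamma$. Suppose that $s^{i_j}\to h\in\Gamma$ in the pro-$p$ topology. Passing to a subsequence, we may assume that $i_j\to\iota$ in $\Z_p$. Let $k<n$ be the weight of $s$. The Magnus expansion, truncated after degree $k$ and reduced modulo any power of $p$, maps $\Gamma$ to a finite $p$-group. So the degree $k$ part of the expansion of a preimage of $h$ is $\iota$ times the form of $s$. The former has integer coefficients and the latter has coprime integer coefficients. Thus $\iota\in\Z$ and $h=s^\iota$.

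Now put $\beta=\mu(g-1)$. Choose a finite $p$-quotient $P$ of $\Gamma$ in which the finitely many cosets $h\langle g\rangle$ meeting $\supp\beta$ remain distinct. The image of $\beta$ lies in $\Fp P(g-1)$, so the coefficients of $\beta$ sum to zero on each of these cosets. Hence $\beta\in\Lambda(g-1)$, and we may cancel $g-1$.
\end{proof}

\subsection{The path of the relator}
Let $\mathcal C$ be the Cayley graph of $\Gamma$, with an edge from $g$ to $gz$ for each $g\in\Gamma$ and $z\in X$. We identify each $z$-edge with its initial vertex, so that the $1$-chains of $\mathcal C$ over $\Fp$ form the module $\Lambda^X$. The path from $1$ spelling a word $w$ has as its chain the vector $\partial w$ of Fox derivatives. The four parts of the word $u^{-1}v^{-1}uv$ give the four terms of
\begin{equation}\label{fox}
\partial[u,v]=u^{-1}(v^{-1}-1)\,\partial u+u^{-1}v^{-1}(u-1)\,\partial v.
\end{equation}
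By repeated use of \eqref{fox}, the $y$-coordinate of $\partial c$ is a sum with one summand for each occurrence $\ell$ of $y^{\pm1}$. This summand is a product of a sign, of group elements, and of one factor $s^{\pm1}-1$ for each companion $s$ of $\ell$. Multiplying out these products, without cancelling, lists all the $y$-edges crossed by the unreduced word $c$. The weights of the companions of $\ell$ add up to $n-1$, so each summand lies in $I^{n-1}$.

Define the \emph{height} $\chi:\Gamma\to\Z$ by $\chi(t)=-1$, with $\chi=0$ on the generators other than $t^{\pm1}$. This grades $\Lambda$. Every subterm of $c$ other than a letter $t^{\pm1}$ has height $0$. So in the summand for $\ell$, the coefficient in \eqref{fox} belonging to a companion $s$ has two terms, of heights $0$ and $-\chi(s)$. The edges coming from $\ell$ therefore have heights between $-\nu_{t^{-1}}(\ell)$ and $\nu_t(\ell)$.

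Put $b=\nu_{t^{-1}}(\ell_0)$ and $d=b+\nu_t(\ell_0)$. Let $\Theta$ be the subgraph of $\mathcal C$ traced by the unreduced word $c$, starting at $t^{-b}$. Let $\omega=t^{-b}\partial c$ be the chain of this closed path, and let $\alpha\in I^{n-1}$ be its $y$-coordinate. Since $\ell_0$ is dominant, we obtain the following description.
\begin{enumerate}
\item[(a)] Every $y$-edge of $\Theta$ has height in $[0,d]$, and those of height $d$ all come from $\ell_0$.
\item[(b)] The component of $\alpha$ of height $d$ is
$$\alpha^*=\pm g_0(g_1-1)\cdots(g_q-1).$$
Here $g_1,\dots,g_q$ are conjugates of the companions of $\ell_0$ other than $t^{\pm1}$, or of their inverses. In particular, $\alpha^*$ has order exactly $n-1-d$.
\item[(c)] The $y$-edges of $\Theta$ of height $d$ form the set
$$S=\{g_0g_{i_1}\cdots g_{i_j}: j\ge0,\ 1\le i_1<\dots<i_j\le q\}.$$
\end{enumerate}

\begin{lemma}\label{divide}
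The component of $\alpha$ of height $0$ is non-zero. If $\lambda\in\hL$ and $\lambda\alpha\in\Lambda$, then $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Adjoin a central variable $\tau$ of order $1$. The graded ring of $\hL[[\tau]]$ is the domain $(\gr\Lambda)[\tau]$. So the $\tau$-degrees of leading terms add under multiplication. The rule $g\mapsto g(1+\tau)^{\chi(g)}$ defines a ring homomorphism on $\Lambda$ which does not decrease order. It extends to
$$\Delta:\hL\to\hL[[\tau]],$$
and setting $\tau=0$ in $\Delta\lambda$ recovers $\lambda$. If $\beta\in\Lambda$ has all its heights in $[0,e]$, then $\Delta\beta$ is a polynomial in $\tau$ of degree at most $e$. Its coefficient of $\tau^e$ is the component $\beta^*$ of $\beta$ of height $e$.

Thus $\Delta\alpha$ is a polynomial of degree $d$. It has order at least $n-1$, and by (b) its term $\alpha^*\tau^d$ has order exactly $n-1$. Hence the leading term of $\Delta\alpha$ has $\tau$-degree $d$. If the component of $\alpha$ of height $0$ vanished, then $\Delta(t\alpha)$ would have degree less than $d$. This is impossible, since it has the same leading term as $\Delta\alpha$.

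Now let $\lambda\alpha=\beta\in\Lambda$. After multiplying on the left by a power of $t$, we may assume that the heights of $\beta$ lie in $[0,e]$. We use induction on $e$, the case $\beta=0$ being clear. Write $\Delta\lambda=\mu'+\mu''$, where $\mu'$ consists of the terms of $\tau$-degree at most $e-d$. Then
$$\mu''\Delta\alpha=\Delta\beta-\mu'\Delta\alpha$$
is a polynomial of degree at most $e$. If $\mu''$ were non-zero, the leading term of the left side would have $\tau$-degree greater than $e$. So $\Delta\lambda=\mu'$.

If $e<d$, this gives $\lambda=0$. Otherwise let $\lambda^*$ be the coefficient of $\tau^{e-d}$ in $\Delta\lambda$. Then $\lambda^*\alpha^*=\beta^*$, and $q$ applications of Lemma \ref{cyclic} give $\lambda^*\in\Lambda$. As $\Lambda$ is a domain graded by height, $\lambda^*$ is zero or homogeneous of height $e-d$. Therefore $(\lambda-\lambda^*)\alpha$ lies in $\Lambda$ and has its heights in $[0,e-1]$. By induction, $\lambda-\lambda^*\in\Lambda$.
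\end{proof}

\subsection{Cycles in the Cayley graph}

\begin{lemma}\label{cycles}
Every $1$-cycle of $\mathcal C$ over $\Fp$ lies in $\Lambda\omega$.
\end{lemma}

\begin{proof}
The cycles are spanned by the vectors $\partial r$ with $r$ in the kernel of $F\to\Gamma$. For each $k$ we can write $r=r_1r_2$, where $r_1$ is in the normal closure of $c$ and $r_2\in\gamma_k(F)$. Then $\partial r=\partial r_1+\partial r_2$, where $\partial r_1\in\Lambda\omega$ and the coordinates of $\partial r_2$ lie in $I^{k-1}$. Since $\hL\omega$ is compact, $\partial r=\lambda\omega$ for some $\lambda\in\hL$. The $y$-coordinate gives $\lambda\alpha\in\Lambda$, so $\lambda\in\Lambda$ by Lemma \ref{divide}.
\end{proof}

The comparison of supports in the next proof is modelled on an argument in \cite{Li}.

\begin{lemma}\label{circuit}
The graph $\Theta$ contains exactly one simple circuit.
\end{lemma}

\begin{proof}
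The chain $\omega$ is a non-zero cycle in $\Theta$. By Lemma \ref{cycles}, any non-zero cycle in $\Theta$ is $\lambda\omega$ with $\lambda\in\Lambda$. By (a), the heights of $\lambda\alpha$ lie in $[0,d]$. Since $\alpha$ has non-zero components of heights $0$ and $d$, the element $\lambda$ is homogeneous of height $0$. By (c), $\supp(\lambda\alpha^*)\subseteq S$.

Choose a bi-invariant order on $\Gamma$. As $g_1,\dots,g_q$ are non-trivial, the greatest element of $S$ arises from just one choice of indices, namely the $i\ge1$ with $g_i>1$. It therefore lies in $\supp\alpha^*$, and
$$(\max\supp\lambda)(\max S)=\max\supp(\lambda\alpha^*)\le\max S.$$
So $\max\supp\lambda\le1$, and in the same way $\min\supp\lambda\ge1$. Hence $\lambda\in\Fp$, and $H_1(\Theta,\Fp)$ is one-dimensional.
\end{proof}

\subsection{The end of the proof}
A cyclically reduced conjugate $w$ of $c$ is spelled by a closed path in $\Theta$ without backtracking. By Lemma \ref{circuit}, this path runs round the simple circuit. It does so only once, because the indivisible commutator $c$ is not a proper power. So no proper non-empty subword of a cyclic permutation of $w$ is trivial in $\Gamma$. Also $w\neq1$ lies both in $[F,F]$ and in the normal closure of $y$, so it involves $y$ and some other generator. Theorem Li, with $A=\langle y\rangle$ and $B=\langle X\setminus\{y\}\rangle$, now shows that $K$ is free.

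On the other hand, $K$ is the fundamental group of the covering of the presentation complex of $G$ with deck group $\Gamma$. This covering has $1$-skeleton $\mathcal C$, and its $1$-boundaries form the module $\Lambda\omega$. So $H_1(K,\Fp)=0$ by Lemma \ref{cycles}. Hence $K=1$, and $G=\Gamma$ is residually torsion-free nilpotent.

Finally, let $c=[a_1,\dots,a_n]$. If $n=1$ or $a_2=a_1^{\pm1}$, the group is free. Otherwise $a_1$ is dominant, with $t=a_2$. Indeed, its companions are $a_2,\dots,a_n$, while for $j\ge3$ the only companions of $a_j$ which are letters are $a_{j+1},\dots,a_n$.

It remains to check that $c$ is indivisible. The form of $[a_1,a_2]$ is non-zero modulo every prime. Over a field, a non-zero homogeneous polynomial which commutes with $\xi_x$ is a scalar multiple of a power of $\xi_x$. It cannot be a Lie polynomial of degree at least two, because those vanish when the variables are made to commute. By induction, the form of $c$ is non-zero modulo every prime. \qed

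\section{The proof of Theorem 3}

The group $G_0=\langle x_1,\dots,x_q\mid c=1\rangle$ is residually $p$, by Theorem 1 or 2 together with Theorem G. Define
$$G_i=G_{i-1}*_{x_i=u_i}A_i\qquad(i=1,\dots,q),$$
so that $G_q=G$. Since $c\in[F,F]$, killing $A_1,\dots,A_{i-1}$ and all $x_j$ with $j\ne i$ retracts $G_{i-1}$ onto the infinite cyclic group $\langle x_i\rangle$. If $G_{i-1}$ is residually $p$, then $\langle x_i\rangle$ is $p$-separable by Lemma \ref{retract}, and $G_i$ is residually $p$ by Theorem KM. This proves (1).

In (2), $\langle u_i\rangle$ is the centralizer of $u_i$ in $A_i$. If $h\notin\langle u_i\rangle$, then a finite $p$-quotient in which $[h,u_i]$ survives separates $h$ from $\langle u_i\rangle$. So (1) applies for every $p$. As $G$ is a finitely generated one-relator group, Proposition \ref{tfn} gives (2). \qed

\section{Three examples}

\begin{example}
By Theorem 1, each of the basic commutators $[a,t,t]$ and $[a,t,a,a,a]$ defines a residually torsion-free nilpotent group. The two together do not \cite[Theorem 7]{BM}. So one relator is the most that Theorem 1 can allow in general.
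\end{example}

\begin{example}
The commutator $[a,t,a,t]$ is not a Hall commutator, since (H1) requires $a>t$ and (H2) requires $a\le t$. Nevertheless $\langle a,t\mid[a,t,a,t]=1\rangle$ is residually torsion-free nilpotent, by Theorem 2.
\end{example}

\begin{example}
The word $[a^2,b]$ is not a proper power, although it is a square modulo $\gamma_3(F)$. So Theorem L does not apply to
$$\langle a,b,t\mid[[a^2,b],t,t]=1\rangle,$$
but this group is residually torsion-free nilpotent by Theorem 3. In $\langle a,t\mid[a^2,t]=1\rangle$, however, the distinct elements $a$ and $t^{-1}at$ have the same square. That group is not residually torsion-free nilpotent, so proper powers must be excluded in Theorem 3.
\end{example}

\begin{remark}
We do not know whether $\langle X\mid c=1\rangle$ is residually torsion-free nilpotent for every commutator $c$ in the letters of $X^{\pm1}$, even when $c$ is assumed to be indivisible. Without a dominant occurrence, the element $\alpha^*$ of Section 7.2 can be a sum of several products, and Lemma \ref{cyclic} no longer suffices. One relator to which neither Theorem 1 nor Theorem 2 applies is $[[a,t,a,t],[a,t,t,a]]$, which has weight $8$ but lies in $\gamma_9(F)$.
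\end{remark}

\end{document}
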